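\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\fX}{\mathcal{X}}
\newcommand{\fV}{\mathcal{V}}
\newcommand{\BX}{\mathcal{B}(\mathcal{X})}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of effective perturbation bounds\\ for simple isolated eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kloeckner's radius and regularity estimates for a simple isolated eigenvalue of an operator on a real or complex Banach space. One induction bounds the Rayleigh--Schr\"odinger series by the Catalan numbers and controls every Fr\'echet derivative of the eigenvalue. The spectral projection needs no separate estimate, because its matrix coefficients are directional derivatives of the eigenvalue. The resulting bounds hold to all orders and on a larger ball, and are all attained by one two-dimensional example. Kloeckner's constants follow from Bernoulli's inequality.
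\end{abstract}

\section{Introduction}

Let $\fX$ be a Banach space over $\mathbb{K}=\mathbb{R}$ or $\mathbb{C}$, and let $L_0$ be an element of the algebra $\BX$ of bounded operators. A simple isolated eigenvalue of $L_0$ persists under small perturbations and moves analytically. For effective applications one needs to know how large the perturbation may be (a \emph{radius estimate}) and how large the derivatives of the eigendata can become (a \emph{regularity estimate}).

Kloeckner \cite[Theorems 2.3 and 2.6]{Klo} answered both questions in terms of two numbers, the norm $\tau_0$ of the spectral projection and the norm $\gamma_0$ of the reduced resolvent. His proof starts from the Implicit Function Theorem, as in Rosenbloom \cite{Ros}. It then differentiates the eigenvector, the eigenform, the projection and the reduced resolvent, and derives differential inequalities for the non-smooth functions $\tau$ and $\gamma$. A comparison principle and a continuation argument complete it.

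The older approach is by majorizing series, see \cite[Chapter II, \S3]{Kato} and \cite{Bau}. The closest antecedent of this note is Limaye's treatment \cite[\S10]{Lim} of the Rayleigh--Schr\"odinger series along a complex line $L_0+tM$, which goes back to ideas of Redont (see also \cite{LN}). The Catalan majorant, and simplicity of the perturbed eigenvalue under a smallness condition with constant $1/4$, belong to that tradition, and we claim no novelty for them. For related radius estimates see \cite{Nair}, for the tree structure of the series see \cite{BDPT}, and for Taylor remainders in the self-adjoint case see \cite{Wahl}.

Our purpose is to show that this series yields the regularity estimates of \cite{Klo}, with their exact constants, in a few lines. Three observations make this possible.
\begin{enumerate}
\item The coefficients of the series can be bounded as multilinear maps on $\BX$, with a factor $1/\tau_0$ to spare. The majorant may then be differentiated any number of times.
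\item The projection can be read off from the derivative of the eigenvalue. Estimates on the eigenvalue therefore pass to the projection with no loss.
\item The inequality $(1-4x)^{3/2}\ge 1-6x$ turns the Catalan bounds into those of \cite{Klo}.
\end{enumerate}
We use no implicit functions, differential inequalities, continuation or contour integrals, and we never estimate the reduced resolvent of the perturbed operator. No result of perturbation theory is assumed. One line of \cite[Theorem 2.6]{Klo} carries a misprinted constant, which we correct in Remark \ref{rema:misprint}. The spectral gap estimates of \cite{Klo} are applications of that theorem and are not revisited here.

\paragraph*{Organization of the article.}
The results are stated in Section \ref{sec:main}, and Section \ref{sec:prer} recalls two facts about power series. Section \ref{sec:eigendata} constructs the eigendata, and Section \ref{sec:end} reads off the estimates.

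\section{Main results}\label{sec:main}

\paragraph*{Notation and convention.}
Linear and multilinear maps carry their operator norms. In particular $\norm{D^kf}$ is the norm of the $k$-th Fr\'echet derivative as a $k$-linear map. For $y\in\fX$ and $\psi\in\fX^*$, the operator $y\otimes\psi$ sends $z$ to $(\psi z)y$, and has norm $\norm{y}\norm{\psi}$. Scalars are identified with multiples of $\Id$. To avoid a trivial case we assume $\dim\fX\ge2$.

\begin{defi}
A scalar $\lambda$ is a \emph{simple isolated eigenvalue} of $L\in\BX$ if it has an eigenvector $u$ such that $\fX=\langle u\rangle\oplus G$ for some closed $L$-invariant subspace $G$ on which $L-\lambda$ is invertible. We write $P_L$ for the projection onto $\langle u\rangle$ along $G$, and $\pi_L=\Id-P_L$. The \emph{reduced resolvent} is $S_L=\big((L-\lambda)|_G\big)^{-1}\pi_L$.
\end{defi}

Fix $L_0$ with a simple isolated eigenvalue $\lambda_0$, and mark its eigendata with the index $0$. Write $P_0=u_0\otimes\phi_0$ with $\norm{u_0}=1$ and $\phi_0u_0=1$, so that $G_0=\ker\phi_0$. Then
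\begin{equation}\label{eq:S}
(L_0-\lambda_0)S_0=\pi_0,\qquad S_0u_0=0,\qquad \phi_0S_0=0.
\end{equation}
We set
\[
\tau_0=\norm{P_0}=\norm{\phi_0}\ge1,\qquad \gamma_0=\norm{S_0},\qquad \kappa=\tau_0\gamma_0 .
\]
Throughout, $M=L-L_0$ and $r=\norm{M}$.

\subsection{Radius estimate}

Let $\fV$ be the open ball of center $L_0$ and radius $1/(4\kappa)$. The following statement contains \cite[Theorem 2.3]{Klo}, where the radius is $1/(6\kappa)$.

\begin{theo}\label{theo:radius}
There is an analytic function $L\mapsto\lambda_L$ on $\fV$, equal to $\lambda_0$ at $L_0$, such that $\lambda_L$ is a simple isolated eigenvalue of $L$ for every $L\in\fV$. The projections $P_L$ and $\pi_L$ are analytic on $\fV$.
\end{theo}

\subsection{Regularity estimates}

All derivatives are controlled by the single function
\[
\Lambda(r)=(\tau_0-1)r+\frac{1-\sqrt{1-4\kappa r}}{2\kappa}.
\]

\begin{theo}\label{theo:reg}
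For all $L\in\fV$ and $k\ge1$,
\[
\norm{D^k\lambda_L}\le\Lambda^{(k)}(r)
\qquad\text{and}\qquad
\norm{D^kP_L}=\norm{D^k\pi_L}\le\Lambda^{(k+1)}(r).
\]
\end{theo}

The first three orders give the main theorem of \cite{Klo}.

\begin{coro}[{\cite[Theorem 2.6]{Klo}}]\label{coro:K}
Let $K>1$ and suppose that $r\le\dfrac{K-1}{6K\tau_0\gamma_0}$. Then
\begin{gather*}
\norm{D\lambda_L}\le\tau_0+\frac{K-1}{3},\qquad
\norm{D^2\lambda_L}\le2K\tau_0\gamma_0,\qquad
\norm{D^3\lambda_L}\le12K^2\tau_0^2\gamma_0^2,\\
\norm{DP_L}=\norm{D\pi_L}\le2K\tau_0\gamma_0,
\end{gather*}
and
\begin{align*}
|\lambda_L-\lambda_0|&\le\Big(\tau_0+\frac{K-1}{3}\Big)r,\\
|\lambda_L-\lambda_0-\phi_0Mu_0|&\le K\tau_0\gamma_0\,r^2,\\
|\lambda_L-\lambda_0-\phi_0Mu_0+\phi_0MS_0Mu_0|&\le2K^2\tau_0^2\gamma_0^2\,r^3,\\
\norm{P_L-P_0}=\norm{\pi_L-\pi_0}&\le2K\tau_0\gamma_0\,r\le\frac{K-1}{3}.
\end{align*}
\end{coro}

\begin{rema}\label{rema:sharp}
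The constant $4$ and all the bounds of Theorem \ref{theo:reg} are attained. Give $\mathbb{K}^2$ the norm $\max(|a|,|b|,|a+b|)$ and let
\[
L_0=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad \lambda_0=0,\qquad
N=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\]
Then $\tau_0=\gamma_0=\norm{N}=1$, and $L_0+rN$ has characteristic polynomial $z^2-z+r$. Its eigenvalue issued from $0$ is exactly $\Lambda(r)$, and becomes double at $r=1/4$. This gives equality in the bounds on $\lambda$. Since $N$ has rank one, identity \eqref{eq:gradient} below gives equality in the bounds on $P$.
\end{rema}

\begin{rema}\label{rema:misprint}
The last line of \cite[Theorem 2.6]{Klo} is printed as $\norm{\pi_L-\pi_0}\le(\tau_0+\frac{K-1}{3})r$, which is false in general. Indeed, multiplying $L_0$ and $L$ by $\varepsilon>0$ preserves $\tau_0$, the hypothesis and the left-hand side, but multiplies the right-hand side by $\varepsilon$. The printed bound would thus force $\pi_L=\pi_0$, which fails in the example above. The last line of Corollary \ref{coro:K} is the bound that the argument of \cite{Klo} actually gives, and the one used later in that article.
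\end{rema}

\section{Prerequisites}\label{sec:prer}

The Catalan numbers are defined by $c_0=1$ and $c_n=\sum_{i+j=n-1}c_ic_j$. Their generating function $C(x)=\sum_{n\ge0}c_nx^n$ converges for $0\le x<1/4$ and satisfies
\begin{equation}\label{eq:catalan}
2xC(x)=1-\sqrt{1-4x}.
\end{equation}

As in \cite{Klo}, a map between Banach spaces is \emph{analytic} if near each point $y$ it has an expansion $f(y+h)=\sum_k\xi_k(h,\dots,h)$, where the $\xi_k$ are symmetric $k$-linear maps and $\sum_k\norm{\xi_k}t^k<\infty$ for some $t>0$. In that case $D^kf(y)=k!\,\xi_k$. The next lemma is the usual termwise differentiation of a power series.

\begin{lemm}\label{lemm:series}
Let $f_n$, $n\ge0$, be $n$-linear maps between two Banach spaces, with $\norm{f_n}\le a_n$. Suppose that $F(t)=\sum_n a_nt^n$ converges on $[0,R)$. Then $f(y)=\sum_nf_n(y,\dots,y)$ is analytic on $\{\norm{y}<R\}$, and $\norm{D^kf(y)}\le F^{(k)}(\norm{y})$ for all $k$.
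\end{lemm}

\begin{proof}
Symmetrizing $f_n$ does not change $f$ or increase $\norm{f_n}$, so assume $f_n$ symmetric. For $\norm{y}+\norm{h}<R$, the binomial expansion of $f(y+h)$ converges absolutely. Its part of degree $k$ in $h$ is given by the $k$-linear map $\xi_k=\sum_{n\ge k}\binom nk f_n(y,\dots,y,\cdot,\dots,\cdot)$. We have $\norm{\xi_k}\le F^{(k)}(\norm{y})/k!$, and hence $\sum_k\norm{\xi_k}t^k\le F(\norm{y}+t)<\infty$ for small $t>0$.
\end{proof}

\section{Construction of the eigendata}\label{sec:eigendata}

\subsection{The perturbation series}

Define the Rayleigh--Schr\"odinger coefficients by $v_0=u_0$ and, for $n\ge1$,
\begin{equation}\label{eq:RS}
v_n(M)=-S_0Mv_{n-1}(M)+\sum_{\substack{i+j=n-1\\ i\ge0,\ j\ge1}}\big(\phi_0Mv_i(M)\big)\,S_0v_j(M).
\end{equation}
Each term involves $M$ exactly $n$ times. Replacing these occurrences by $M_1,\dots,M_n$ from left to right makes $v_n$ an $n$-linear map $\BX^n\to\fX$, and $\norm{v_n}$ denotes its norm as such.

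\begin{lemm}\label{lemm:catalan}
We have $\norm{v_n}\le c_n\kappa^n$ for $n\ge0$, and $\tau_0\norm{v_n}\le c_n\kappa^n$ for $n\ge1$.
\end{lemm}

\begin{proof}
We have $\norm{v_0}=1$. For $n\ge1$ the second bound implies the first, since $\tau_0\ge1$. By \eqref{eq:RS} and induction,
\[
\tau_0\norm{v_n}
\le\kappa\norm{v_{n-1}}+\kappa\sum_{\substack{i+j=n-1\\ j\ge1}}\norm{v_i}\cdot\tau_0\norm{v_j}
\le\kappa^n\Big(c_{n-1}c_0+\sum_{\substack{i+j=n-1\\ j\ge1}}c_ic_j\Big)=c_n\kappa^n.\qedhere
\]
\end{proof}

By Lemmas \ref{lemm:series} and \ref{lemm:catalan}, the formulas
\begin{equation}\label{eq:def}
u_L=\sum_{n\ge0}v_n(M),\qquad \lambda_L=\lambda_0+\phi_0Mu_L
\end{equation}
define analytic maps on $\fV$. For $L\in\fV$ we abbreviate $u=u_L$, $w=u-u_0$, $\mu=\phi_0Mu$ and $C=C(\kappa r)$. Lemma \ref{lemm:catalan} gives
\begin{equation}\label{eq:sizes}
|\mu|\le\tau_0rC,\qquad \tau_0\norm{w}\le C-1.
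\end{equation}

Summing \eqref{eq:RS} over $n\ge1$ yields $w=-S_0Mu+\mu S_0w=S_0(\mu-M)u$. Hence $\phi_0w=0$ and $\phi_0u=1$. It follows that $\phi_0(\mu-M)u=0$, and \eqref{eq:S} gives
\[
(L_0-\lambda_0)u=(L_0-\lambda_0)w=\pi_0(\mu-M)u=(\mu-M)u.
\]
In other words, $Lu_L=\lambda_Lu_L$.

\subsection{The eigenvalue is simple and isolated}

\begin{prop}\label{prop:simple}
For every $L\in\fV$, the eigenvalue $\lambda_L$ is simple and isolated. Moreover $P_L=u_L\otimes\phi_L$ for an analytic map $\phi:\fV\to\fX^*$.
\end{prop}

\begin{proof}
Put $A=L-\lambda_L$ and $W=w\otimes\phi_0$, and consider
\[
T=AS_0+u\otimes\phi_0=\Id+W+(M-\mu)S_0.
\]
Since $W^2=0$ and $WS_0=0$, this operator factors as
\[
T=(\Id+W)(\Id+E),\qquad E=(M-\mu-WM)S_0.
\]
The first factor has inverse $\Id-W$. The second is invertible because, by \eqref{eq:sizes} and \eqref{eq:catalan},
\[
\norm{E}\le\gamma_0r\big(1+\tau_0C+(C-1)\big)\le2\kappa rC=1-\sqrt{1-4\kappa r}<1.
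\]

Thus $T$ is invertible. It sends $u_0$ to $u$, and it agrees with $AS_0$ on $G_0$, where $S_0$ is a bijection of $G_0$. Therefore $A$ is injective on $G_0$, and $G=AG_0=TG_0$ is a closed complement of $\langle u\rangle$. As $\phi_0u=1$, we also have $\fX=\langle u\rangle\oplus G_0$. So $A$ has kernel $\langle u\rangle$ and range $G$. These two subspaces being complementary, $A$ restricts to a bijection of $G$, whose inverse is bounded by the open mapping theorem.

Finally, $\phi_L=\phi_0T^{-1}$ vanishes on $G$ and takes the value $1$ at $u$. It is analytic in $L$ because $T$ is.
\end{proof}

\begin{rema}
The function $\lambda$ is the only analytic eigenvalue branch through $\lambda_0$, so it is the one studied in \cite{Klo}. Indeed $AS_0T^{-1}=\pi_L$, so $S_L=\pi_LS_0T^{-1}$ is analytic. Any other eigenvalue $\nu$ of $L$ has its eigenvectors in $G$, whence $|\nu-\lambda_L|\ge1/\norm{S_L}$. A continuous branch through $\lambda_0$ therefore agrees with $\lambda$ near $L_0$, and the identity theorem does the rest.
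\end{rema}

\subsection{The projection is a derivative of the eigenvalue}

The following proposition extends to higher orders the relation between $\norm{P_L}$ and $\norm{D\lambda_L}$ used in \cite[Proposition 5.1]{Klo}.

\begin{prop}\label{prop:gradient}
For all $L\in\fV$ and $k\ge0$, we have $\norm{D^kP_L}\le\norm{D^{k+1}\lambda_L}$.
\end{prop}

\begin{proof}
Differentiate $(L-\lambda_L)u_L=0$ in a direction $N$ and apply $\phi_L$, which annihilates the range of $L-\lambda_L$. This gives the familiar formula $D\lambda_L(N)=\phi_LNu_L$. For $N=y\otimes\psi$ it reads
\begin{equation}\label{eq:gradient}
\psi P_Ly=D\lambda_L(y\otimes\psi).
\end{equation}
Differentiating $k$ more times, we get
\[
\psi\,D^kP_L(N_1,\dots,N_k)\,y=D^{k+1}\lambda_L(N_1,\dots,N_k,y\otimes\psi).
\]
Now take the supremum over $\psi$, $y$ and $N_1,\dots,N_k$ of norm one.
\end{proof}

\section{End of the proofs}\label{sec:end}

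\begin{proof}[Proof of Theorems \ref{theo:radius} and \ref{theo:reg}]
Theorem \ref{theo:radius} follows from \eqref{eq:def} and Proposition \ref{prop:simple}. Next,
\begin{equation}\label{eq:lambda}
\lambda_L-\lambda_0=\sum_{n\ge0}\phi_0Mv_n(M)=\phi_0Mu_0-\phi_0MS_0Mu_0+\cdots.
\end{equation}
The term of index $n$ is $(n+1)$-linear. Its norm is at most $\tau_0$ for $n=0$, and at most $c_n\kappa^n$ for $n\ge1$ by Lemma \ref{lemm:catalan}. The series is therefore majorized by
\[
\tau_0r+\sum_{n\ge1}c_n\kappa^nr^{n+1}=(\tau_0-1)r+rC(\kappa r)=\Lambda(r).
\]
Lemma \ref{lemm:series} gives the bounds on $\lambda$, and Proposition \ref{prop:gradient} transfers them to $P$ and to $\pi=\Id-P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:K}]
The hypothesis says that $1-6\kappa r\ge1/K$. Bernoulli's inequality gives $(1-4\kappa r)^{3/2}\ge1-6\kappa r$, so $s=(1-4\kappa r)^{-1/2}$ satisfies $s\le K^{1/3}\le1+\frac{K-1}{3}$. Hence
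\begin{gather*}
\Lambda'(r)=\tau_0-1+s\le\tau_0+\frac{K-1}{3},\\
\Lambda''(r)=2\kappa s^3\le2K\kappa,\qquad
\Lambda'''(r)=12\kappa^2s^5\le12K^2\kappa^2,
\end{gather*}
and Theorem \ref{theo:reg} gives the bounds on the derivatives. These bounds hold along the whole segment from $L_0$ to $L$. Taylor's inequality on that segment, with the coefficients shown in \eqref{eq:lambda}, gives the four remaining estimates.
\end{proof}

\end{document}
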